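\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Res}{\operatorname*{Res}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\sbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\title{Shifted poles of higher normal degree\\for classical Witten zeta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
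\maketitle

\begin{abstract}
We extend Matuzas's quadratic families of shifted poles of Witten zeta
functions to higher normal degree $\ell$. Suppose that the fractions below are
positive and in lowest terms. In type $D_r$, the point $(r-1-\ell)/(r^2-r-1)$
is a pole exactly when $\ell$ is even. In types $B_r$ and $C_r$, the point
$(r-1-\ell)/(r^2-1)$ is never a pole. In type $A_r$, the point
$(r-2-\ell)/\bigl(\binom{r+1}2-2\bigr)$ is a pole for even $\ell$ if $r$ is
large in terms of $\ell$, or if $r-\ell$ is small compared with $r/\log r$.
The three known quadratic double poles extend to infinite families in types
$A$ and $D$. For example, the zeta function of $D_{L(L-2)}$ has a double pole
at $1/(L^2-L-1)$ for every even $L\geq4$. Nonvanishing is proved by a reduction
to bounded chambers in type $A$ and by a $p$-adic congruence in type $D$.
\end{abstract}

\noindent\textbf{Generative-AI disclosure.}
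This paper was written by an AI system. No proof relies on a computer
calculation.

\section{Introduction}
Each Taylor term along a face of the dominant chamber gives a candidate pole of
a Witten zeta function. Matuzas \cite{Shifted} treated three families of
quadratic terms and left the higher degrees open. We take up these degrees.

Let $\Phi$ be a classical root system of rank $r\geq4$, with positive coroots
$\Psi^+$ and simple-coroot coefficients $b_i(\beta)$. Up to an exponential
factor, its Witten zeta function is the continuation of
\[
 \xi_\Phi(s)=\sum_{m_1,\ldots,m_r\geq1}\ \prod_{\beta\in\Psi^+}
 \Bigl(\sum_i b_i(\beta)m_i\Bigr)^{-s}.
\]
A \emph{support} is a nonempty set $S$ of nodes. Write $J$ for its complement
and $N(S)$ for the number of positive coroots involving a node of $S$. The
support is \emph{incident} at $q$ if its \emph{degree} $|S|-qN(S)$ is a
nonnegative integer. We call $S$ \emph{principal} if $J$ is as in the following
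table, in which $M=N(S)$.
\[
\begin{array}{c|c|c|c|c}
 \text{type}&J&M&u&C_\ell\\\hline
 A_r&\text{two nonadjacent nodes}&\binom{r+1}2-2&r-2-\ell&\ell^2+5\ell+2\\
 D_r&\text{one node}&r^2-r-1&r-1-\ell&\ell^2+\ell-1\\
 B_r,C_r&\text{one node}&r^2-1&r-1-\ell&\ell^2+2\ell
\end{array}
\]
For $\ell\geq1$ and $u\geq1$, the principal supports are incident with degree
$\ell$ at the candidate
\[
 q=q_{r,\ell}=u/M.
\]
We call $q$ \emph{isolated} if no other support is incident there. By
Lemma~\ref{lem:supports}, this is automatic if $\gcd(u,M)=1$, and also if
$u>C_\ell$. For even $\ell$ we write $\ell=2m$.

\begin{theorem}[Type $A$]\label{thm:A}
There are an absolute constant $\delta>0$ and numbers $r_0(\ell)$ such that, for
even $\ell$, the function $\xi_{A_r}$ has a simple pole at $q=q_{r,\ell}$ in
each of the following cases:
\[
 \textup{(i)}\ \ r\geq r_0(\ell);\qquad
 \textup{(ii)}\ \ q\text{ is isolated and }u\leq\delta r/\log r.
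\]
As $r\to\infty$ with $\ell$ fixed, or with $u=o(r/\log r)$ and $q$ isolated,
\begin{equation}\label{eq:A-main}
 \Res_{s=q}\xi_{A_r}(s)\sim
 \frac{24\,q\,\zeta(q)\zeta(q-\ell)}{\ell(\ell+3)(\ell+4)}\cdot\frac{\Pi}{M},
\end{equation}
where $\Pi\neq0$ is the product \eqref{eq:Pi}.

Moreover, let $L$ be sufficiently large and not divisible by $4$. Put $e=1$ for
odd $L$ and $e=2$ for even $L$. Then $\xi_{A_R}$ has a double pole at $q$,
where
\begin{equation}\label{eq:A-double}
 q=\frac{2e}{L^2+L-4},\qquad R=\frac2q-L-1.
\end{equation}
\end{theorem}

\begin{theorem}[Type $D$]\label{thm:D}
Let $r\geq4$ and $1\leq\ell\leq r-2$, and suppose that $q_{r,\ell}$ is
isolated. If $\ell$ is even, then $\xi_{D_r}$ has a simple pole there, with
residue \eqref{eq:D-residue}. If $\ell$ is odd, it is holomorphic there.
Moreover, for every even $L\geq4$, the function $\xi_{D_{L(L-2)}}$ has a double
pole at $1/(L^2-L-1)$.
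\end{theorem}

\begin{theorem}[Types $B$ and $C$]\label{thm:BC}
For $r\geq4$ and $1\leq\ell\leq r-2$, the functions $\xi_{B_r}$ and
$\xi_{C_r}$ are holomorphic at $q_{r,\ell}$ whenever this point is isolated.
\end{theorem}

The double poles found in \cite{Shifted} are those of $A_{20}$, $A_{12}$ and
$D_8$. They correspond to $L=5,6$ in \eqref{eq:A-double} and to $L=4$ in
Theorem~\ref{thm:D}. The next two in type $D$ are $D_{24}$ at $1/29$ and
$D_{48}$ at $1/55$.

\paragraph{Main steps of the proof.}
Integration by parts turns a Taylor insertion of any degree into a scalar that
is the same on all chambers. The difficulty is to show that the result is not
zero, since we have no product formula for these scalars when $\ell>2$.

In type $A$ the residue combines several products of zeta values. We express
their coefficients as a contour residue and collapse the contour onto bounded
real chambers. The resulting convergent integrals show that the two extreme
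products dominate. In type $D$ only one zeta value occurs and its coefficient
is rational. We find the exact valuation of that coefficient at a suitable
prime.

\paragraph{Organization.}
Sections~\ref{sec:local} and~\ref{sec:supports} contain the residue formulas
and the support count. Theorem~\ref{thm:A} is proved in
Sections~\ref{sec:A-periods}--\ref{sec:A-evaluation}, and the other two
theorems in Sections~\ref{sec:averages}--\ref{sec:BCD}.

\subsection{Relation to earlier work}
The general theory is described in \cite{KMT}. Au \cite{Au} found the positive
poles in ranks two and three, and Au and Onodera \cite{AO} evaluated
$\xi_\Phi(0)$ and $\xi_\Phi'(0)$. The first two poles in arbitrary rank, which
have degree zero, are studied in \cite{Leading,Walls}.

The closest work is \cite{Shifted}. It proves the case $\ell=2$ of the
simple-pole and holomorphy statements above in every rank where $q$ is
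isolated. It also evaluates the uninserted chamber sums of types $B,C,D$ for
all even $\ell$, and we use those evaluations. Lemmas~\ref{lem:centering},
\ref{lem:supports} and~\ref{lem:Pi} adapt its quadratic arguments. The local
residue theory comes from \cite{Generic}.

The contour manipulations go back to Dotsenko and Fateev \cite{DF}, and loops
with a common base point appear in \cite{Felder}. The series in
Section~\ref{sec:A-periods} is a conformal block in the sense of \cite{MMS},
and its divergence relations are the usual Virasoro constraints.
Lemma~\ref{lem:monomial} uses Aomoto's method \cite{Aomoto}; compare
\cite{IM}. The main new ingredients are the nonvanishing results,
Propositions~\ref{prop:fixed}, \ref{prop:large} and~\ref{prop:congruence}.

\section{Local residue formula and notation}\label{sec:local}
A \emph{period} is the integral of a product of powers of linear forms over a
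chamber, continued meromorphically in the exponents. Homogeneous densities are
integrated projectively. A divergence has period zero \cite[\S2.3]{Shifted}.
We derive identities between periods at generic exponents and specialize
afterwards. Selberg's integral \cite{FW} is
\begin{align*}
 S_n(\alpha,\beta,c)&=\int_{[0,1]^n}\prod_jx_j^{\alpha-1}(1-x_j)^{\beta-1}
 |\Delta(x)|^{2c}\dd x\\
 &=\prod_{j=0}^{n-1}\frac{\Gamma(\alpha+jc)\Gamma(\beta+jc)\Gamma(1+(j+1)c)}
 {\Gamma(\alpha+\beta+(n+j-1)c)\Gamma(1+c)},
\end{align*}
where $\Delta$ is the Vandermonde product. We put
\[
 \theta=\pi s/2,\qquad [k]=\sin k\theta,\qquad
 [k]_j=[k][k+1]\cdots[k+j-1],\qquad [j]!=[1]_j.
\]

\subsection{The analytic input}
For the $N(S)$ coroots meeting $S$, let $L_\beta(x)=\sum_{i\in S}b_i(\beta)x_i$.
Expand
\begin{equation}\label{eq:exterior}
 \prod_\beta\Bigl(L_\beta(x)+\sum_{j\in J}b_j(\beta)z_j\Bigr)^{-s}
\end{equation}
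in the normal gaps $z$. Let $\cP_{S,\nu}$ be the period of the coefficient of
$z^\nu$ on the simplex $\sum x_i=1$. By \cite[Theorems 2.7 and 3.2]{Generic},
the order of $\xi_\Phi$ at $q$ is at most the length of the longest chain of
incident supports, and at an isolated candidate
\begin{equation}\label{eq:residue}
 \Res_{s=q}\xi_\Phi(s)=\frac1M\sum_{S\text{ principal}}\ \sum_{|\nu|=\ell}
 \cP_{S,\nu}(q)\prod_{j\in J}\zeta(q-\nu_j).
\end{equation}

We also use the following case of \cite[Lemma 5.5]{Shifted}. Suppose that every
nonprincipal incident support $U$ has degree zero, a convergent period, and
complement isomorphic to a fixed system $\Phi'$ of the same type as $\Phi$.
Suppose that $q$ is an isolated candidate of $\Phi'$, and let $M'$ be the value
of $M$ for $\Phi'$. Then the order at $q$ is at most two, and
\begin{equation}\label{eq:two-step}
 [(s-q)^{-2}]\xi_\Phi(s)=\frac{M'}{M(M-M')}
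 \Bigl(\sum_U\cP_{U,0}(q)\Bigr)\Res_{s=q}\xi_{\Phi'}(s).
\end{equation}

\subsection{Regularity and centering}
\begin{lemma}[Regularity]\label{lem:regular}
Let $q$ be isolated and $S$ principal. If $k_\beta\geq0$ are integers with sum
$\ell$, then the period of $\prod L_\beta^{-s_\beta-k_\beta}$ is holomorphic
at the point where every $s_\beta=q$.
\end{lemma}
\begin{proof}
Divide the simplex into sectors in which the coordinates are ordered. A pole
then requires a nonempty $V\subsetneq S$ for which $|V|-\sum(q+k_\beta)$ is a
nonpositive integer, the sum being over the forms involving only $V$. With
$T=S\setminus V$, there are $N(S)-N(T)$ such forms. Hence $|T|-qN(T)$ would be
a nonnegative integer. This is impossible, since $T$ is not principal.
\end{proof}

The \emph{centered} form of \eqref{eq:exterior} is obtained by displacing $x$
orthogonally to the face. By reflection in the walls, it is even in each $z_j$.

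\begin{lemma}[Centering]\label{lem:centering}
In \eqref{eq:residue}, the Taylor coefficients may be replaced by the centered
ones. In particular, $\xi_\Phi$ is holomorphic at every isolated candidate of
odd degree.
\end{lemma}
\begin{proof}
The two forms differ by a translation of $x$ that is linear in $z$. Their
coefficients of degree $\ell$ therefore differ by a combination of derivatives
$\partial f/\partial x_i$, where $f=\prod L_\beta^{-q-k_\beta}$ and
$\sum k_\beta=\ell-1$. Here $f$ has degree $1-|S|$, so each derivative defines
an exact projective form. Keeping the degree fixed, give the coordinate forms
large positive exponents and compensate on the highest coroot. Stokes' theorem
gives period zero for an open set of such exponents. Now continue, using
Lemma~\ref{lem:regular}.
\end{proof}

\section{Support classification}\label{sec:supports}
\begin{lemma}[Competing supports]\label{lem:supports}
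Let $S$ be a nonprincipal support incident at $q=u/M$, and put $v=u-qN(S)$.
Then $v$ is a multiple of the reduced numerator of $q$, and
\[
 1\leq v<u,\qquad uv\leq C_\ell.
\]
In types $A$ and $D$ with $\ell\geq2$, if $uv=C_\ell$, then $S$ has degree zero
and its complement is $A_{r-u+v}$ or $D_{r-u+v}$, respectively. In particular,
$q$ is isolated if $\gcd(u,M)=1$ or $u>C_\ell$.
\end{lemma}
\begin{proof}
The integers $qM$ and $qN(S)$ are multiples of the reduced numerator. Let $N_J$
count the positive roots of $J$, and let $N_0\in\{1,2\}$ be this count for a
principal support. Then $v=q(N_J-N_0)>-1$, and $v=0$ only for principal
supports. Clearly $v<u$.

Put $\nu(y)=y(y+1)/2$, $y(y-1)$ or $y^2$ in types $A$, $D$ or $B/C$. For
$y\geq3$, a parabolic subsystem of rank at most $y$ has at most $\nu(y)$
positive roots. For $y\geq4$, equality holds only for the connected subsystem
of rank $y$ and of the ambient type. Incidence gives $|J|\leq r-u+v$, so
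\[
 vM/u=N_J-N_0\leq\nu(r-u+v)-N_0.
\]
The polynomial $\nu(r-u+x)-N_0$ is a positive multiple of $x^2+\mu x+C_\ell$
for some $\mu$, and it equals $M$ at $x=u$. Thus $u+C_\ell/u\leq v+C_\ell/v$,
which means $uv\leq C_\ell$. Equality forces $N_J=\nu(r-u+v)$.
\end{proof}

From now on $\ell=2m$ is even.

\section{Type \texorpdfstring{$A$}{A}: chamber periods}\label{sec:A-periods}
A principal face has two double blocks and $n=r-3$ single blocks. Place the
double blocks at $0$ and $1$, as in \cite[\S4.1]{Shifted}. The faces become the
chambers with $n_0,n_1,n_2$ ordered variables in $(-\infty,0)$, $(0,1)$,
$(1,\infty)$. The density is
\[
 W=\prod_j|x_j|^A|1-x_j|^B\,|\Delta(x)|^{2c},\qquad A=B=-2s,\quad c=-s/2.
\]
If the double blocks have widths $a,b$, the centered insertion is
\[
 \cT(a,b)=\prod_{\pm,\pm}\Bigl(1\pm\frac a2\pm\frac b2\Bigr)^{-s}
 \prod_j\Bigl(1-\frac{a^2}{4x_j^2}\Bigr)^{-s}
        \Bigl(1-\frac{b^2}{4(1-x_j)^2}\Bigr)^{-s}.
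\]

\subsection{Removing an arbitrary insertion}
Give $\sigma_k=\sum x_j^{-k}$ and $\bar\sigma_k=\sum(1-x_j)^{-k}$ weight $k$.

\begin{lemma}[Independence of the chamber and the rank]\label{lem:universal}
Let $f$ be a polynomial of weight at most $w$ in the $\sigma_k,\bar\sigma_k$.
There is a polynomial $\Lambda_f$ of degree at most $w$ over $\Q(A,B,c)$ such
that, for every $n\geq0$ and every chamber,
\[
 \int fW=\Lambda_f(d_n)\int W,\qquad d_n=n(1+A+B)+n(n-1)c.
\]
\end{lemma}
\begin{proof}
Let $v(x)=x^{1-k}(1-x)$ and let $g$ be a monomial. Then
$W^{-1}\sum_j\partial_j(v(x_j)gW)$ equals
\[
 \Bigl((A+(k-1)(c-1))\sigma_k-c\sum_{i=1}^{k-1}\sigma_i\sigma_{k-i}+E_k\Bigr)g
 +\sum_jv(x_j)\partial_jg.
\]
Here $E_1=-d_n$. For $k\geq2$, the polynomial $E_k$ has weight $k-1$ and does
not involve $n$. By partial fractions, the last derivation has integer
coefficients independent of $n$ and raises weight by at most $k$. The
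reflection $x\mapsto1-x$ gives the analogous relation for $\bar\sigma_k$.

Choose one factor in each monomial of weight $w$ and take the corresponding
relation. In weight $w$, the matrix of this square system is a diagonal matrix
with entries $A$ or $B$, plus a matrix depending only on $c$. It is invertible
over $\Q(A,B,c)$, and induction on $w$ finishes the proof.
\end{proof}

Return to the line $A=B=-2s$, $c=-s/2$, which lies in no polar hyperplane of
these periods. Write $\av f_n=\int fW/\int W$ and
\[
 M_n=\tfrac12(n^2+7n+8),\qquad \lambda_n=n-sM_n=d_n-4s.
\]
By the lemma there is a power series $F$ in $a,b$, independent of $n$, with
\begin{equation}\label{eq:F}
 \av{\cT(a,b)}_n=F(a,b;s,\lambda_n).
\end{equation}
The part of $F(a,b;s,\lambda)$ of degree $k$ is a polynomial of degree at most
$k$ in $\lambda$, obtained by Lagrange interpolation from $n=0,\ldots,k$.

For $n=r-3$ and $s=q$ we have $M_n=M$ and $\lambda_n=\ell-1$. Let
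\[
 G(a,b)=\sum_{i+j=m}c_{ij}a^{2i}b^{2j},\qquad c_{ij}=c_{ji}\in\Q,
\]
be the part of \eqref{eq:F} of degree $\ell$ at this point. Let $\Pi$ be the
sum of $\int W$ over all chambers. If $q$ is isolated, Section~\ref{sec:local}
gives
\begin{equation}\label{eq:A-residue}
 \boxed{\displaystyle\Res_{s=q}\xi_{A_r}(s)=\frac{\Pi}{M}
 \sum_{i+j=m}c_{ij}\,\zeta(q-2i)\zeta(q-2j).}
\end{equation}

\subsection{The chamber sum}
In this section and the next, $S_n$ without arguments means
$S_n(1-2s,1-2s,-s/2)$.

\begin{lemma}[The uninserted sum]\label{lem:Pi}
If $s=q$ is isolated, then
\begin{equation}\label{eq:Pi}
 \Pi=(-1)^{n+m}\,2^{r-2}\,\frac{[2]^2\,[n]!\,([r]!)^2}{[1]\,[2r]!}\,
 \frac{S_n}{n!}\neq0.
\end{equation}
\end{lemma}
\begin{proof}
Since $(r+3)q<2$, the integral $S_n$ converges and is positive. A factor $[k]$
with $k\leq2r$ can vanish only if $k=2/q\geq r+4$. The complement $A_{k-r-1}$
would then be incident with degree zero, so this does not occur.

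Let $I(\mathbf n)$ be the period of the chamber $\mathbf n=(n_0,n_1,n_2)$, and
let $\mathbf e_g$ be the unit vectors. Integrating one variable just above or
just below the real axis gives, for $|\mathbf n|=n-1$,
\[
 \sum_{g=0}^2[n_g+1]e^{\pm\ii\theta h_g}I(\mathbf n+\mathbf e_g)=0,\qquad
 (h_g)=(n_0,\ 2n_0+n_1+4,\ 2n_0+2n_1+n_2+8).
\]
Thus the three numbers $[n_g+1]I(\mathbf n+\mathbf e_g)$ are in the ratio
$[r-n_0]:-[r+4+n_1]:[r-n_2]$. With $\sbinom rj=[r]!/([j]![r-j]!)$, it follows
that
\[
 I(\mathbf n)=(-1)^{n-n_1}\frac{[n]!}{[2r]!}\frac{[r+3+n_1]!}{[n_1]!}
 \sbinom r{n_0}\sbinom r{n_2}\frac{S_n}{n!},\qquad |\mathbf n|=n.
\]
Put
$Y(z)=\sum_j\sbinom rjz^j=\prod_{j=0}^{r-1}(1+ze^{\ii(2j-r+1)\theta})$ and
$H(z)=Y(z)Y(1/z)$. Let $\mathcal D$ multiply $z^k$ by $\prod_{j=-2}^r[k+j]$.
Summing with $k=n_1+3$ gives
\[
 \Pi=(-1)^{n+1}\frac{[n]!}{[2r]!}\,(\mathcal DH)(-1)\,\frac{S_n}{n!}.
\]
The operator $\mathcal D$ is a combination of the dilations
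$z\mapsto e^{\ii h\theta}z$ with $h=-r-3,-r-1,\ldots,r+3$. The value
$H(-e^{\ii h\theta})$ is zero for $|h|\leq r-1$. For $|h|=r+1$ and $|h|=r+3$ it
is $4^r([r]!)^2$ and $4^r([r+1]!/[1])^2$. Since $M\theta=\pi u/2$, the total
coefficients of these two values are
\[
 (-1)^m2^{-r-2}[r-1][r+3]/[1]\quad\text{and}\quad(-1)^{m+1}2^{-r-2}[1].
\]
Finally use $[r+1]^2-[r-1][r+3]=[2]^2$.
\end{proof}

\subsection{Reduction to bounded chambers}
Let $n\geq0$ be arbitrary, and let $0<|s|\leq1/(2n+8)$. Take $a,b\geq0$ with
$a+b=1$. Mark the two pairs of points
\[
 \{-at,\ -a(t-1)\}\qquad\text{and}\qquad\{bt,\ b(t-1)\}.
\]
Their centers differ by $y=t-\frac12$. Let $\Omega$ be the product of
$|v-w|^{-s}$ over all pairs taken from the marked points and $x_1,\ldots,x_n$,
except the two marked pairs. Define
\[
 \omega(i,j)=\frac{[2]_i[2]_j}{[4]_{i+j}}.
\]

\begin{proposition}[A bounded-chamber representation]\label{prop:bounded}
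There is a holomorphic function $\cF(t)$ on the upper half-plane, which is
$O(|t(t-1)(t-a)(t-b)|^{-|s|})$ on bounded sets, with the following properties.

\textup{(a)} For $t>1$,
\[
 \cF(t+\ii0)=\sum_{i+i'\leq n}\omega(i,0)\omega(i',0)\int\Omega\dd x.
\]
Here the variables are ordered, with $i$ inside the first pair, $i'$ inside the
second, and the rest between the pairs.

\textup{(b)} For large $|y|$, one has the convergent expansion
$\cF(t)=\dfrac{S_n}{n!}\,y^{\lambda_n}\av{\cT(a/y,b/y)}_n$.

\textup{(c)} For $0<t<1$, $t\neq a,b$, and $\tau=1-t$,
\[
 \cF(t+\ii0)=\sum_{i+j+i'+j'=n}(-1)^{j+j'}\omega(i,j)\omega(i',j')
 \int e^{-\ii\theta\phi}\,\Omega\dd x.
\]
Here four separately ordered groups of $i,j,i',j'$ variables range over
$(-at,0)$, $(0,a\tau)$, $(0,bt)$, $(-b\tau,0)$. The first marked pair and the
first two groups form the first cluster, and the other points form the second.
If $\iota$ counts the pairs $v>w$ with $v$ in the first cluster and $w$ in the
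second, then
\[
 \phi=j(i+j+3)+j'(i'+j'+3)+2\iota.
\]
\end{proposition}
\begin{proof}
Place $k$ variables in order on the counterclockwise triangle
$0\to-at\to-a(t-1)\to0$. Use the factors $(x-v)^{-s}$ for $v$ in the first
marked pair, and $(x-x')^{-s}$ for $x$ earlier than $x'$. The arguments start
in $(0,\pi)$ and are continued along the loop, passing outside the marked
points. Divide by
\[
 \mathcal N_k=(-2\ii)^ke^{-\ii\theta(4k+\binom k2)}[4]_k.
\]
Treat the other $n-k$ variables and the second pair in the same way, in the
coordinate $-x$. Between the clusters use $(w-v)^{-s}$ with argument in
$[0,\pi]$. Let $\cF$ be the sum of these integrals over $k$.

Affine parametrization of the sides shows that $\cF$ is holomorphic. Remove the
four factors joining marked points. H\"older's inequality, applied to one
variable at a time, bounds the remaining integrand in $L^{3/2}$, locally
uniformly in $t$. This proves the growth bound and justifies passage to real
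$t$.

Let $t>1$. Each variable of the first cluster lies on the upper or the lower
side of the collapsed loop. The argument of $x-x'$ is $0$ or $\pi$ according as
the rightmost of the two points is upper or lower. Consider a variable with $h$
variables and $\mu\in\{1,2\}$ marked points to its left. Its two sides
contribute
\begin{equation}\label{eq:sides}
 e^{-2\ii\theta(2-\mu)}\bigl(e^{-2\ii\theta(2\mu+h)}-1\bigr)
 =-2\ii e^{-\ii\theta(4+h)}[2\mu+h].
\end{equation}
If $i$ variables have $\mu=1$, the product over $h$ is
$\mathcal N_k\omega(i,0)$. This proves (a).

Let $0<t<1$. The $i$ variables to the left of $0$ contribute \eqref{eq:sides}
with $\mu=1$. For two variables to the right of $0$, the argument of $x-x'$ is
$\pi$ or $2\pi$ according as the leftmost is lower or upper. Such a variable,
with $h$ variables to its right, therefore contributes
\[
 e^{-2\ii\theta(3+h)}-e^{-2\ii\theta(5+2h)}=2\ii e^{-\ii\theta(8+3h)}[2+h].
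\]
The mixed pairs contribute $e^{-2\ii\theta ij}$. The whole product is
$\mathcal N_{i+j}(-1)^j\omega(i,j)e^{-\ii\theta j(i+j+3)}$. The factors between
the clusters contribute $e^{-2\ii\theta\iota}$. This proves (c).

For (b), rescale (a) so that the centers are $0$ and $1$; this extracts
$y^{\lambda_n}$. Split the variables at $1/2$ and use \eqref{eq:sides} to
restore two loops based there. By Cauchy's theorem they may be taken to be the
circles of radius $1/2$ about $0$ and $1$. The result is holomorphic in the two
small widths. Its Taylor coefficients are normalized loop integrals of $fW$,
where $f$ is a coefficient of $\cT$. Now let $A,B$ vary, replacing $4$ in the
two normalizing constants by $-2A/s$ and $-2B/s$. When $A,B$ have large real
parts, collapsing the circles gives $\int fW$ over the ordered chamber in
$(0,1)^n$. The loop integrals are thus the continuation of that period.
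\end{proof}

Now let $n=r-3$ and $s=q\leq1/(2n+8)$. Then $\lambda_n=\ell-1$, so the series
in (b) is an odd real Laurent series in $y$. Its coefficient of $y^{-1}$ is
$G(a,b)S_n/n!$. Hence $\im\cF(t+\ii0)$ is invariant under $t\mapsto1-t$, and by
(a) it vanishes outside $[0,1]$. Cauchy's theorem on a large half-disc gives
\begin{equation}\label{eq:cut}
 G(a,b)=-\frac{n!}{\pi S_n}\int_0^1\im\cF(t+\ii0)\dd t
 =-\frac{2\,n!}{\pi S_n}\int_{1/2}^1\im\cF(t+\ii0)\dd t.
\end{equation}
When $b=0$, we have $i'=j'=0$ and $\iota=2(j+1)$. For any $n$ and real $s$,
part (c) then reads
\begin{equation}\label{eq:b0}
 -\im\cF(t+\ii0)=\sum_{j=0}^n(-1)^j\omega(n-j,j)\,[4+j(n+7)]\int\Omega\dd x.
\end{equation}

\section{Type \texorpdfstring{$A$}{A}: residue evaluation}\label{sec:A-evaluation}
Let $X,X'$ be independent random variables with density $6x(1-x)$ on $[0,1]$.
The value of $\omega(i,j)$ at $s=0$ is
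\[
 \omega_0(i,j)=\frac{6\,(i+1)!\,(j+1)!}{(i+j+3)!}=\E X^i(1-X)^j.
\]

\subsection{Fixed degree}
\begin{proposition}[Coefficients in fixed degree]\label{prop:fixed}
For fixed $\ell$ and $r\to\infty$, every $c_{ij}$ is $O(q)$, and
\[
 c_{m0}=\frac{12q}{\ell(\ell+3)(\ell+4)}+O(q^2).
\]
\end{proposition}
\begin{proof}
For each fixed $n$, the loop formulas show that $s^n\cF$ and $s^n\av{\cT}_n$
are holomorphic at $s=0$, jointly with their other variables. The expression in
Proposition~\ref{prop:bounded}(a) has no pole at $s=0$. By the identity
theorem, neither has $\cF$ nor $\av{\cT}_n$. At $s=0$, that expression equals
$\E(t-1+aX+bX')^n/n!$. Interpolation now shows that the coefficients of $F$ are
holomorphic at $s=0$, and that
\[
 F(a,b;0,\lambda)=\E\bigl(1+a(X-\tfrac12)+b(X'-\tfrac12)\bigr)^\lambda.
\]
The part of degree $\ell$ has the factor $\binom\lambda\ell$, which vanishes at
$\lambda=\ell-1$. Since $G$ is the part of degree $\ell$ in $F(a,b;q,\ell-1)$,
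we get $c_{ij}=O(q)$ and $c_{m0}=\gamma q+O(q^2)$ for some constant $\gamma$.

As $F$ does not depend on the rank, we may compute $\gamma$ with $n=\ell-1$,
which is odd. Take $b=0$ and put
\[
 \mathcal H(t)=\frac{\partial}{\partial s}\frac{n!\,\cF(t)}{S_n}\Big|_{s=0}
 +M_n\,\E\bigl((t-X)^n\log(t-X)\bigr).
\]
Because $\partial\lambda_n/\partial s=-M_n$, its expansion at infinity is
$y^n\,\partial_sF(1/y,0;s,n)|_{s=0}$. This is an odd real Laurent series whose
coefficient of $y^{-1}$ is $\gamma$. The argument for \eqref{eq:cut} applies to
$\mathcal H$; Cauchy's formula in $s$ lets us differentiate the boundary
values. With \eqref{eq:b0} we obtain
\[
 \gamma=\frac1{2(n+1)}\sum_{j=0}^n(-1)^j\omega_0(n-j,j)\bigl(4+j(n+7)\bigr)
 +\frac{M_n\,\E X^{n+1}}{n+1}.
\]
By symmetry, $\sum(-1)^j\omega_0(n-j,j)=0$. Also
$(j+2)\omega_0(n-j,j)=6\binom{n+3}{j+2}^{-1}$. The classical identity
$\sum_{k=0}^K(-1)^k\binom Kk^{-1}=2(K+1)/(K+2)$ for even $K$ therefore gives
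\[
 \sum_j(-1)^jj\,\omega_0(n-j,j)=-\frac{6(n+1)}{(n+3)(n+5)}.
\]
Hence
\[
 \gamma=-\frac{3(n+7)}{(n+3)(n+5)}+\frac{3(n^2+7n+8)}{(n+1)(n+3)(n+4)}
 =\frac{12}{(n+1)(n+4)(n+5)}.\qedhere
\]
\end{proof}

\subsection{Degree close to the rank}
In this subsection $n=r-3$, $s=q$ and $u=o(r/\log r)$. Thus $\ell\sim n$ and
$nq\log n\to0$. Let $\E_n$ denote the mean for the probability density
$|\Delta(x)|^{-q}/Z_n$ on $[0,1]^n$.

\begin{lemma}[Weak interaction]\label{lem:weak}
We have $Z_{n+1}\sim Z_n$, and the following estimates hold uniformly.

\textup{(a)} Let $U$ be a product of at most $4n$ factors $|v-w|^{-q}$, with
$v,w$ distinct members of $\{0,1,x_1,\ldots,x_n\}$. The factors may depend on
the order of the variables. Then $\E_nU\to1$.

\textup{(b)} Let $v_1,\ldots,v_4\in[0,1]$. If $0\leq f\leq3$ and
$\int_0^1|1-f|\leq9\int_0^1(1-f)$, then
\[
 \E_n\prod_j\Bigl(f(x_j)\prod_k|x_j-v_k|^{-q}\Bigr)
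 \ll\exp\Bigl(-\frac n2\int_0^1(1-f)\Bigr).
\]
\end{lemma}
\begin{proof}
The conditional density of one variable given the others is $\rho=V/\int V$,
where $V(x)=\prod|x-x_j|^{-q}\geq1$. H\"older's inequality gives
$\int V^2=1+O(nq)$. In particular $Z_{n+1}\sim Z_n$.

Let $\eta$ be the least distance between two of $0,1,x_1,\ldots,x_n$. By the
bound on $\|\rho\|_2$, the probability that $\eta<x$ is $O(n^2x^{1/2})$. Thus
$\E_n\eta^{-1/4}\ll n^2$. Since $1\leq U\leq\eta^{-4nq}$, Jensen's inequality
gives (a).

At distance at least $n^{-3}$ from every $x_j$, we have
$1\leq V\leq n^{3nq}$, so $\rho=1+o(1)$. The remaining set has measure
$O(n^{-2})$ and hence $\rho$-mass $O(1/n)$. Also
$\|\prod_k|x-v_k|^{-q}-1\|_2\ll q$. Therefore
\[
 \int f\rho\prod_k|x-v_k|^{-q}\dd x
 \leq1-\int(1-f)+o(1)\int|1-f|+O(1/n).
\]
The density of $x_j$ given $x_1,\ldots,x_{j-1}$ is an average of such densities
$\rho$. Applying the bound $n$ times proves (b).
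\end{proof}

\begin{proposition}[Coefficients in large degree]\label{prop:large}
We have $c_{m0}\sim12q/n^3$. Uniformly for $a,b\geq0$ with $a+b=1$,
\begin{equation}\label{eq:G-bound}
 |G(a,b)|\ll q\,(1+na)^{-2}(1+nb)^{-2}.
\end{equation}
\end{proposition}
\begin{proof}
Since $\omega(i,j)=[2][3][2]_j/[i+2]_{j+2}$ and $n\theta\to0$,
\begin{equation}\label{eq:omega}
 \omega(i,j)=(1+o(1))^{j+2}\,\omega_0(i,j)\qquad(i+j\leq n).
\end{equation}

First take $b=0$ and translate the first pair to $\{0,1\}$. After integration
in $t$, each integral in \eqref{eq:b0} is over $n+1$ ordered points of $[0,1]$.
By Lemma~\ref{lem:weak}(a), it is $(1+o(1))Z_{n+1}/(n+1)!$, uniformly in $j$.
Likewise $S_n\sim Z_n$. Thus \eqref{eq:cut} gives
\[
 c_{m0}=\frac1{\pi n}\sum_{j=0}^n(1+o(1))(-1)^j\omega(n-j,j)\,[4+j(n+7)].
\]
The weights are invariant under $j\mapsto n-j$, because $2M\theta=\pi u$ and
$n+1-u$ is even. Those with $j=0$ and $j=1$ are asymptotic to $24\theta/n^2$
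and $-12\theta/n^2$. Those with $2\leq j\leq n/2$ have total size
\[
 \ll\theta\sum_{2\leq j\leq n/2}1.1^j\binom{n+2}{j+1}^{-1}\ll\theta/n^3.
\]
Hence $c_{m0}\sim24\theta/(\pi n^3)=12q/n^3$.

For general $b$, let $t\geq1/2$ in Proposition~\ref{prop:bounded}(c). Every
pair counted by $\iota$ has $v>0$ or $w<0$, so $\phi\ll n(1+j+j')$. With
\eqref{eq:omega}, this gives
\[
 |\sin\theta\phi|\,\omega(i,j)\omega(i',j')
 \ll nq\,1.1^{j+j'}\omega_0(i,j)\omega_0(i',j').
\]
Define the random function
\[
 f=X\mathbf1_{(-at,0)}+1.1(1-X)\mathbf1_{(0,a\tau)}
  +X'\mathbf1_{(0,bt)}+1.1(1-X')\mathbf1_{(-b\tau,0)}.
\]
By the multinomial theorem,
\[
 n!\,|\im\cF(t+\ii0)|\ll nq\,\E\int\prod_jf(x_j)\,\Omega\dd x.
\]
All four intervals lie in one interval of length one, which we identify with
$[0,1]$. Put $w=a(1-X)+b(1-X')$. As $\tau\leq1/2$ and $w\leq1$,
\[
 \int(1-f)=\tau+w-2.1\,\tau w\geq0.3(\tau+w),\qquad
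 \int\max(f-1,0)\leq1.1\,\tau.
\]
So Lemma~\ref{lem:weak}(b) applies, and \eqref{eq:cut} gives
\[
 |G(a,b)|\ll nq\;\E e^{-nw/7}
 \int_0^{1/2}e^{-n\tau/7}\,|t\tau(t-a)(t-b)|^{-q}\dd\tau.
\]
The integral is $O(n^{4q-1})=O(1/n)$ by H\"older's inequality. The mean is
$O((1+na)^{-2}(1+nb)^{-2})$.
\end{proof}

\subsection{Simple and double poles}
\begin{proof}[Proof of Theorem~\ref{thm:A}]
The two extreme terms of the sum in \eqref{eq:A-residue} add up to
$2c_{m0}\zeta(q)\zeta(q-\ell)$. Let $\mathcal R$ be the sum of the others. We
show that $\mathcal R$ is negligible.

If $\ell$ is fixed, then $q$ is isolated for large $r$. For $i\geq1$, the
function $\zeta(s-2i)$ has a simple zero at $s=0$. By
Proposition~\ref{prop:fixed}, the extreme terms have exact order $q^2$, whereas
$\mathcal R=O(q^3)$.

Now let $u=o(r/\log r)$. The functional equation gives
\[
 \zeta(q-2i)=2(-1)^i\sin\theta\int_0^\infty
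 \frac{a^{2i-q}}{e^{2\pi a}-1}\dd a\qquad(i\geq1).
\]
The extreme terms therefore have exact order $q^2n^{-3}\ell!/(2\pi)^\ell$, and
\[
 \mathcal R=4(-1)^m\sin^2\theta\int_0^\infty\!\!\int_0^\infty
 \frac{G(a,b)-G(a,0)-G(0,b)}{(ab)^q(e^{2\pi a}-1)(e^{2\pi b}-1)}\dd a\dd b.
\]
Let $g(x)$ be the numerator at $(a,b)=(1-x,x)$. Using
$1/(e^z-1)\leq e^{-z}(1+1/z)$ and integrating radially, we find
\[
 |\mathcal R|\ll\frac{q^2\ell!}{(2\pi)^\ell}\int_0^1
 \frac{|g(x)|}{(x(1-x))^q}\Bigl(n+\frac1{x(1-x)}\Bigr)\dd x.
\]
By \eqref{eq:G-bound}, the term with $n$ contributes $O(qn^{-2})$ to this
integral, and $|g|\ll qn^{-2}$. The polynomial $g$ has degree at most $\ell$
and vanishes at $0$ and $1$. Markov's inequality
$\max|g'|\leq2\ell^2\max|g|$ on $[0,1]$ then gives $|g(x)|\ll q\,x(1-x)$. So
the other term contributes $O(qn^{-2}\log n)$. The ratio of $\mathcal R$ to the
extreme terms is thus $O(nq\log n)=o(1)$.

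This proves \eqref{eq:A-main} and case (i). If no $\delta$ worked in case (ii),
there would be a sequence of zero residues with $u=o(r/\log r)$, contrary to
\eqref{eq:A-main}.

For the double poles, put $\ell=L-2-e$, which is even. The number $q$ in
\eqref{eq:A-double} is $q_{L,\ell}=e/(\binom{L+1}2-2)$, in lowest terms. By
case (ii), it is a simple pole of $\xi_{A_L}$ for large $L$. The formula
\[
 2/q_{r,\ell}=u+2\ell+5+C_\ell/u
\]
is invariant under $u\mapsto C_\ell/u$. Hence $q=q_{R,\ell}$ as well, with
$u=C_\ell/e$. In Lemma~\ref{lem:supports} for $A_R$, the integer $v$ is a
positive multiple of $e$ and is at most $e$. So the nonprincipal incident
supports have degree zero and complement $A_L$. Their periods converge and are
positive, since $q=2/(R+L+1)$ \cite[Lemma 5.3]{Shifted}. The coefficient
\eqref{eq:two-step} is therefore nonzero.
\end{proof}

\section{Selberg averages for singleton complements}\label{sec:averages}
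Put $n=r-2$. Let $\varepsilon=0$ in type $D$ and $\varepsilon=1$ in types
$B,C$. On a wall where two orthogonal coordinates collide, write them as
$1\pm a/2$, and let $x_j$ be the squares of the others. The density is
\begin{equation}\label{eq:wall}
 \prod_jx_j^{-(1+\varepsilon s)/2}|1-x_j|^{-2s}\,|\Delta(x)|^{-s}.
\end{equation}
In the variables $z_j=1/(1-x_j)$, it becomes
$W=\prod|z_j|^{\alpha-1}|1-z_j|^{\beta-1}|\Delta(z)|^{2c}$ with
\[
 \beta=\frac{1-\varepsilon s}2,\qquad \alpha=(n+1)s-\beta,\qquad c=-\frac s2.
\]
Note that $\alpha+\beta+2(n-1)c=2s$. The centered insertion is
\begin{equation}\label{eq:T-D}
 \cT=(1-w)^{-\varepsilon s}\prod_j\bigl((1+wz_j)^2-4wz_j^2\bigr)^{-s},
 \qquad w=a^2/4.
\end{equation}

\subsection{The denominators}
Define $\gamma_{ij}(s)=j-1+(i+3)s/2$ for $i,j\geq1$. These numbers are positive
when $s>0$.

\begin{lemma}[Monomial recursion]\label{lem:monomial}
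Let $f\in\Q[z]$ be symmetric of degree at most $k$. There is
$\av f\in\Q(s)$ such that $\int fW=\av f\int W$ on every chamber, and
$\av f\prod_{ij\leq k}\gamma_{ij}$ is a polynomial in $s$.
\end{lemma}
\begin{proof}
Integrate over the union of all permutations of a chamber. Let $z^\mu$ have
largest exponent $\mu_1=j\geq1$, occurring $i$ times. Expand
$\partial_1(z^\mu(1-z_1)W)$, and symmetrize the term with denominator $z_1-z_t$
in $z_1,z_t$. Its part of top degree contains
\[
 \frac{z_1^{j+1}z_t^{\mu_t}-z_t^{j+1}z_1^{\mu_t}}{z_1-z_t}
 =\sum_{h=\mu_t}^jz_1^hz_t^{j+\mu_t-h}.
\]
Up to permutation, this reproduces $z^\mu$ once if $\mu_t=j$ and twice
otherwise. The total coefficient of $z^\mu$ is therefore
\[
 -\bigl(j-1+\alpha+\beta+c(2n-i-1)\bigr)=-\gamma_{ij}.
\]
Every other monomial has degree at most $|\mu|$ and a lexicographically smaller
pair $(j,i)$. Since $ij\leq|\mu|$, induction proves both claims.
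\end{proof}

Let $\kappa_\ell\in\Q$ be the coefficient of $a^\ell$ in $\av{\cT}$ at $s=q$.
For the rest of this section the type is $D$. Isolation is not assumed.

\subsection{A first \texorpdfstring{$p$}{p}-adic bound}
Write $q=u_0/d$ in lowest terms. From $4\ell u\leq(r-1)^2<M$ we get
\begin{equation}\label{eq:size}
 4\ell q<1,\qquad d>4\ell\geq8.
\end{equation}
The number $M$ is odd, and $4M=(2r-1)^2-5$. Thus $25\nmid d$, and every prime
factor of $d$ other than $5$ is $\pm1$ modulo $10$. Let $Q=p^e$ be the largest
prime power dividing $d$, and write $d=Qd_0$. Then $p\geq11$. At most $(Q-6)/5$
primes divide $d_0$, so
\begin{equation}\label{eq:d0}
 \log_pd_0\leq e(Q-6)/5.
\end{equation}
Let $v_p$ and $|\cdot|_p$ be the $p$-adic valuation and absolute value, so that
$|q|_p=Q$.

\begin{lemma}[Size of a symmetric moment]\label{lem:crude}
If $f\in\Z[z]$ is symmetric and homogeneous of degree $k\leq\ell$, then
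$|\av f(q)|_p\leq Q^{k/3}$.
\end{lemma}
\begin{proof}
Let $\|\cdot\|_Q$ be the multiplicative Gauss norm on $\Q(s)$ with
$\|\sum a_js^j\|_Q=\max|a_j|_pQ^j$. Every polynomial $g$ satisfies
$|g(q)|_p\leq\|g\|_Q$. By Lemma~\ref{lem:monomial},
\begin{equation}\label{eq:gauss}
 |\av f(q)|_p\leq\|\av f\|_Q\,\Theta,\qquad
 \Theta=\prod_{ij\leq k}\frac{\|\gamma_{ij}\|_Q}{|\gamma_{ij}(q)|_p}.
\end{equation}

\emph{The Gauss norm.} It suffices to treat a product $f=e_\lambda$ of
elementary symmetric functions. Let $P_\mu$ be the monic Jack polynomial with
parameter $1/c$. Write $\mathsf a,\mathsf l$ for the arm and leg of a box of
$\mu$. By the dual Cauchy identity \cite[Chapter VI]{Mac},
$e_\lambda=\sum_\mu K_\mu P_\mu$, where $K_\mu$ is the coefficient of the
monomial function $m_\lambda$ in the monic Jack polynomial of shape $\mu'$ and
parameter $c$. This coefficient is bounded as $c\to\infty$, and
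$K_\mu\prod(c\mathsf l+\mathsf a+1)\in\Z[c]$ by \cite{KS}. The latter
polynomial therefore has degree at most the number of boxes with
$\mathsf l>0$. Hence
\[
 \log_p\|K_\mu\|_Q\leq\sum_{\mathsf l=0}v_p(\mathsf a+1)
 +\sum_{\mathsf l>0}v_p(\mathsf l)\leq\frac k{p-1},
\]
because the two sums are valuations of factorials whose arguments add up to
$k$. Kadell's integral \cite{Kadell} states that, with $\chi=j-1-(i-1)c$,
\[
 \av{P_\mu}=\prod_{(i,j)\in\mu}
 \frac{(nc+\chi)(\alpha+(n-1)c+\chi)}{\gamma_{ij}\,(\mathsf a+c(\mathsf l+1))}.
\]
A column of height $h$ contributes at most
$v_p((h+3)!)+v_p(h!)\leq h/(p-3)+h/(p-1)$ to $\log_p\|\av{P_\mu}\|_Q$.
Altogether,
\begin{equation}\label{eq:generic}
 \log_p\|\av f\|_Q\leq k\Bigl(\frac1{p-3}+\frac2{p-1}\Bigr).
\end{equation}

\emph{The factor $\Theta$.} A factor of $\Theta$ equals one unless $j\geq2$ and
$i=tQ-3$ for an integer $t$. In that case it is at most
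$|tu_0+2(j-1)d_0|_p^{-1}$. Put $T=k/(Q-3)$. Then $j\leq T/t$ and $t\leq T/2$,
so $\Theta=1$ if $T<2$.

Let $T\geq2$ and fix $t$. The positive integers $tu_0+2(j-1)d_0$ form a
progression with difference prime to $p$. They are less than $2d_0T/t$, since
$tu_0<d_0$ by \eqref{eq:size}. After removing one term of largest valuation,
the others have total valuation at most $T/(t(p-1))$. By \eqref{eq:size} we
have $T/2<11d_0/64$, so $\sum_{t\leq T/2}1/t\leq\log d_0$. Also
$\sum_{t\leq T/2}\log(2T/t)\leq(1+\log4)T/2$. Using $p\geq11$ and
\eqref{eq:d0}, we obtain
\begin{equation}\label{eq:accident}
\begin{aligned}
 \log_p\Theta
 &\leq\sum_{t\leq T/2}\Bigl(\frac T{t(p-1)}+\log_p\frac{2d_0T}t\Bigr)\\
 &\leq T\Bigl(\frac34\log_pd_0+\frac12\Bigr)
 \leq ek\,\frac{3Q-8}{20(Q-3)}.
\end{aligned}
\end{equation}

If $Q\geq19$, then $p\geq19$ or $e\geq2$. The bounds \eqref{eq:generic} and
\eqref{eq:accident} are then at most $25ek/144$ and $49ek/320$, whose sum is at
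most $ek/3$. Otherwise $Q=11$. Then $d\leq55$ and $k\leq13$, so $\Theta=1$, and
\eqref{eq:generic} is $13k/40\leq k/3$. Now apply \eqref{eq:gauss}.
\end{proof}

\subsection{The exact valuation}
\begin{proposition}[Nonvanishing in type $D$]\label{prop:congruence}
For every $r\geq4$ and every even $\ell=2m$ with $2\leq\ell\leq r-2$,
\[
 m!\,(-16/q)^m\,\kappa_\ell\equiv1\pmod p.
\]
In particular, $\kappa_\ell\neq0$.
\end{proposition}
\begin{proof}
Set $s=q$, and now let $\sigma_k=\sum z_j^k$. Regard $\av{\cdot}$ as a
functional on the polynomials of weight at most $\ell$ in independent symbols
$\sigma_k$. Let $\mathcal D_k$ be the derivation
$\sigma_j\mapsto j(\sigma_{j+k-1}-\sigma_{j+k})$. The vector field
$\sum z_j^k(1-z_j)\partial_j$ gives
\begin{equation}\label{eq:virasoro}
 \av{\mathcal L_kf}=\av{\mathcal D_kf},
\end{equation}
where $\mathcal L_1=2q\sigma_1+(q+\ell-1)/2$ and, for $k\geq2$,
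\[
 \mathcal L_k=\Bigl(k-1+\frac{k+3}2q\Bigr)\sigma_k
 -\Bigl(k-\frac32+\frac{k+2}2q\Bigr)\sigma_{k-1}
 -\frac q2\sum_{i=1}^{k-1}\sigma_i\sigma_{k-i}
 +\frac q2\sum_{i=1}^{k-2}\sigma_i\sigma_{k-1-i}.
\]
The constant in $\mathcal L_1$ comes from $qM=n+1-\ell$.

Use the $p$-adic Gauss norm with $\|\sigma_k\|=Q^{\frac49\max(k-2,0)}$. Let
$k\leq7$. Then $k+3<p$, so the coefficient of $\sigma_k$ in $\mathcal L_k/q$ is
a $p$-adic unit. The other terms of $\mathcal L_k/q$ have norm at most
$\|\sigma_k\|$. Moreover,
\begin{equation}\label{eq:contraction}
 \|\mathcal D_kf/q\|\leq Q^{-1/9}\|\sigma_kf\|.
\end{equation}

We claim that $|\av f|_p\leq\|f\|$ in weight at most $\ell$. Suppose not. Among
the monomials maximizing $|\av f|_p/\|f\|$, choose $f=\prod\sigma_{k_i}$ with
$\sum k_i^2$ least. If every $k_i\geq8$, then $\|f\|\geq Q^{\sum k_i/3}$,
contrary to Lemma~\ref{lem:crude}. So $f=\sigma_kg$ with $k\leq7$. Relation
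\eqref{eq:virasoro} expresses $\av f$ through $\av{\mathcal D_kg/q}$ and terms
of norm at most $\|f\|$ with smaller $\sum k_i^2$. By \eqref{eq:contraction}
and the choice of $f$, each of these averages is strictly smaller than $\av f$
in absolute value. This contradiction proves the claim.

The claim and \eqref{eq:contraction} show that the functional, reduced modulo
$p$ on $\Z_{(p)}[\sigma_1,\sigma_2]$, kills the multiples of
\[
 4\sigma_1+1\qquad\text{and}\qquad5\sigma_2-4\sigma_1-\sigma_1^2
\]
of weight at most $\ell$. It is therefore evaluation at $\sigma_1=-1/4$,
$\sigma_2=-3/16$.

By \eqref{eq:T-D}, $\cT=\exp(q\sum_jH_jw^j/j)$. Here $H_j$ is an integral
combination of $\sigma_1,\ldots,\sigma_{2j}$, and $H_1=4\sigma_2-2\sigma_1$.
Thus
\[
 m!\,(4/q)^m\kappa_\ell=\sum_{\sum jm_j=m}\frac{m!}{\prod m_j!}
 \Bigl\langle\prod_j\bigl(q^{1-j}H_j/j\bigr)^{m_j}\Bigr\rangle.
\]
The numerical coefficients are integers. For $j\geq2$, the bound
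$v_p(j)\leq(j-1)/10$ gives
\[
 \|q^{1-j}H_j/j\|\leq Q^{-(j-1)/9}p^{v_p(j)}<1.
\]
Only $\av{H_1^m}\equiv(-1/4)^m$ survives modulo $p$.
\end{proof}

\section{Residues in types \texorpdfstring{$B$, $C$, and $D$}{B, C, and D}}\label{sec:BCD}
\subsection{The collision walls}
We recall three facts from \cite{Shifted}. First, the collision walls together
contribute each of the $n+1$ ordered chambers of \eqref{eq:wall} with the same
nonzero factor. In type $D$ this factor is $2^{2-n-q}$
\cite[\S\S7.2--7.3]{Shifted}. Second, the uninserted periods sum to
$K\Sigma_\varepsilon$, where $K=S_n(\alpha,1-2q,-q/2)/n!$. For even $\ell$,
\[
 \Sigma_1=0,\qquad
 \Sigma_0=\frac{(-1)^{m+1}\,[2]\,[n]!}{4\prod_{j=1}^{n+2}\cos j\theta}\neq0
\]
at $s=q$ \cite[Theorem 6.2]{Shifted}. Third, $K$ is finite and nonzero unless
$1/q$ is an integer in $[n+3+\varepsilon,\,2n+2+\varepsilon]$
\cite[proofs of Theorem 6.3 and Proposition 6.6]{Shifted}.

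In that exceptional case, the last $1/q-r+1-\varepsilon\geq2$ nodes form the
complement of an incident support of degree zero. So it does not occur at an
isolated candidate. By Lemma~\ref{lem:monomial}, the collision walls then
contribute zero in types $B,C$. In type $D$, they are all the walls, and
\begin{equation}\label{eq:D-residue}
 \boxed{\displaystyle\Res_{s=q}\xi_{D_r}(s)=
 \frac{\zeta(q-\ell)}M\,2^{2-n-q}\,\kappa_\ell\,K\,\Sigma_0.}
\end{equation}

\subsection{The terminal wall}
In types $B,C$ there is also the wall $t_r=0$, in the orthogonal coordinates
$t_j$. Put $z_j=t_j^{-2}$ for $j<r$. Up to a constant, the projective density
is
\[
 W=\prod_jz_j^{\alpha'-1}|\Delta(z)|^{2c},\qquad
 \alpha'=-\tfrac12+(r-\tfrac12)q,\quad c=-q/2.
\]
The centered coefficient of degree $\ell$ is a homogeneous symmetric polynomial
of degree $m$ in $z$. Let $|\mu|=m$, with largest part $\mu_1=j$ occurring $i$
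times. Symmetrize the divergence $\partial_1(z_1z^\mu W)$ as in
Lemma~\ref{lem:monomial}. The coefficient of $z^\mu$ is
\[
 j+\alpha'+c(2r-i-3)=j-\tfrac12+(i+2)q/2>0.
\]
All other monomials have degree $m$ and a smaller pair $(j,i)$. These relations
hold for generic $c$, with $\alpha'$ fixed by homogeneity. At an isolated
candidate they specialize by Lemma~\ref{lem:regular}. By induction, every
monomial of degree $m$ has period zero on the positive orthant. The terminal
wall therefore contributes nothing.

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorems~\ref{thm:D} and~\ref{thm:BC}]
Odd degrees are covered by Lemma~\ref{lem:centering}. For even degrees in types
$B,C$, we have shown that \eqref{eq:residue} is zero. In type $D$, the residue
\eqref{eq:D-residue} is nonzero by Proposition~\ref{prop:congruence}, since the
real zeros of $\zeta$ are integers.

Let $L\geq4$ be even, and put $\ell=L-2$ and $q=1/(L^2-L-1)$. Then
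$q=q_{L,\ell}$ is a simple pole of $\xi_{D_L}$. For $R=L(L-2)$ we also have
$q=q_{R,\ell}$, now with $u=C_\ell$. By Lemma~\ref{lem:supports}, the only
nonprincipal incident support has complement $D_L$ and degree zero. With
$k=R-L$, its face polynomial is
$\prod_{i\leq k}t_i^{2L}\prod_{i<j\leq k}(t_i^2-t_j^2)$. Fixing $t_1=1$ and
squaring gives the period
\[
 \frac{2^{1-k}}{(k-1)!}\,S_{k-1}\Bigl(\frac{(k-1)q}2,\,1-q,\,-\frac q2\Bigr).
\]
This integral converges and is positive, because $kq<1$ and
$(k-1)q/2-(k-2)q/2>0$. Formula \eqref{eq:two-step} gives the double pole.
\end{proof}

\section{Conclusion}
In types $B$, $C$ and $D$, every isolated candidate $q_{r,\ell}$ is now
decided, in all ranks and degrees. In type $A$, every even degree produces
poles in all large ranks. Types $A$ and $D$ each contain infinitely many root
systems with a double pole on the positive real axis.

Two questions remain. In type $A$, formula \eqref{eq:A-residue} holds at every
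isolated candidate of even degree, but we have proved its nonvanishing only in
the two ranges of Theorem~\ref{thm:A}. Outside the double-pole families, we
have not treated candidates that are not isolated. These include the simple
coefficients for $B_7,C_7,B_{11},C_{11}$ left open in \cite{Shifted}.

\appendix
\section{Verification scope}
The results quoted from \cite{Generic,Shifted} are used without reproof. For
$\ell=2$, the closed formulas in \cite{Shifted} can be rewritten as
\[
 c_{10}=\frac{q(1-q)}{5(1+2q)},\qquad \kappa_2=-\frac{q(1+q)}{8(1+2q)}.
\]
They agree with Propositions~\ref{prop:fixed} and~\ref{prop:congruence}. These
comparisons are checks and are not used in the proofs.

\end{document}
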